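\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,enumitem,geometry}

\newcommand{\W}{\mathbb{W}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\st}[1]{\llbracket #1\rrbracket}
\newcommand{\tot}{{\downarrow}}
\newcommand{\ea}{\mathrm{EA}}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\aca}{\mathrm{ACA}}
\newcommand{\atr}{\mathrm{ATR}}
\newcommand{\is}{\mathrm{I}\Sigma}
\newcommand{\glp}{\mathrm{GLP}}
\newcommand{\ewd}{\mathrm{EWD}}
\newcommand{\ocon}{1\textrm{-}\mathrm{Con}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\R}{\mathsf{R}}
\newtheorem{fact}{Fact}

\begin{document}
\title{Worm Battles at Every Ordinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The principle $\ewd^\theta$ asserts that every worm with letters below the ordinal $\theta$ dies. Over elementary arithmetic it is known to be equivalent to the $1$-consistency of $\is_n$, $\pa$ and $\aca$ for $\theta=n+1$, $\omega$ and $\omega\cdot2$, respectively. We show that for every $\theta\geq2$ in any elementary notation system, $\ewd^\theta$ is equivalent to the $1$-consistency of reflection at level $\theta$ of the hyperarithmetical hierarchy, provided that the fundamental sequences are \emph{tame}, a condition weaker than the Bachmann property. This covers $\aca_0^+$, $\Sigma^1_1$-$\mathrm{AC}$ and $\atr_0$. We also determine when a condition is needed. The equivalence holds for all fundamental sequences if and only if $\theta\leq\omega^2$, and for a suitable choice of sequences the principle gains no strength at all beyond $\omega^2$.
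\end{abstract}

\section{Introduction}

An ordinal analysis of a theory usually brings with it a combinatorial statement that the theory cannot prove. In the best cases this statement is equivalent to the $1$-consistency of the theory, so that it marks exactly where the provably total computable functions run out. Beklemishev's analysis of Peano arithmetic ($\pa$) \cite{Bek04} by means of Japaridze's logic $\glp$ \cite{Jap} gives a particularly simple example. A \emph{worm} is a formula $\la n_1\ra\ldots\la n_m\ra\top$, which can be read either as an iterated reflection principle or as a word. The reduction of a reflection principle to weaker ones then becomes a rule for rewriting words. The statement that the rewriting always stops, \emph{Every Worm Dies}, is equivalent to $\ocon(\pa)$ over elementary arithmetic ($\ea$) \cite{Bek05,Bek06}.

Beklemishev and Pakhomov \cite{BP} used iterated truth predicates to give a meaning to $\la\theta\ra$ for transfinite $\theta$. Write $\R_\theta$ for their base theory extended by $\la\theta\ra\top$. Building on this and on \cite{Pap}, Fern\'andez-Duque, Joosten, Pakhomov, Papafilippou and Weiermann \cite{FJPPW} defined a principle $\ewd^\theta$ for each ordinal $\theta$ equipped with fundamental sequences. They proved that $\ewd^{n+1}$ is equivalent to $\ocon(\is_n)$ and that $\ewd^{\omega\cdot2}$ is equivalent to $\ocon(\aca)$,\footnote{The introduction of the arXiv version of \cite{FJPPW} prints $\omega^2$. The theorem stated and proved there concerns $\omega\cdot2$.} and they proposed extending this to stronger theories. Fern\'andez-Duque and Hermo Reyes \cite{FH} showed that a related principle for Beklemishev's bracket notation is unprovable in $\atr_0$. We know of no equivalence for $\ewd^\theta$ with $\theta>\omega\cdot2$.

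The known equivalences are all instances of
\begin{equation}\label{eq:main}
\ea\vdash\ewd^\theta\leftrightarrow\ocon(\R_\theta),
\end{equation}
and it is natural to expect that \eqref{eq:main} holds for every $\theta\geq2$. Our first result is that it does, with $\theta$ even allowed to be a variable, as long as the fundamental sequences are \emph{tame} (Theorem~\ref{thm:main}). Every notation system carries tame sequences, and sequences that provably have the Bachmann property are tame. We deduce this from an equivalence that measures the strength of a single worm (Theorem~\ref{thm:local}).

Our second result is that \eqref{eq:main} is false without a hypothesis of this kind. It holds for all fundamental sequences precisely when $\theta\leq\omega^2$. Moreover, the strength of the worm principle can be made to stop growing at any prescribed nonzero multiple of $\omega^2$ (Theorem~\ref{thm:collapse}). Finally, we show that a weak form of tameness is necessary for \eqref{eq:main} at successors of limits (Theorem~\ref{thm:necessary}).

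The use of L\"ob's theorem, the padding of worms by a block of $1$'s, and the idea of following a battle through the suffixes of a worm all come from Beklemishev \cite{Bek05,Bek06}, and are also used in \cite{FJPPW}. Those proofs depend on the monotonicity of the lifetime of a worm, which is not available for general fundamental sequences. We replace it by the observation that the copies made by a worm delay the battle long enough for each new limit letter to be treated correctly. In the other direction, we give an argument that does not shift the letters of a worm. It handles $\is_n$ along with all other levels, without the comparison of Hardy hierarchies used in \cite{FJPPW}.

\section{Preliminaries}

We write $2^x_0:=x$, $2^x_{n+1}:=2^{2^x_n}$ and $\sigma(x):=2^x_x$. The theory $\ea^+$ is $\ea$ together with the totality of $\sigma$. Provability in $\ea$ is denoted by $\Box$, and the code of an object $x$ by $\#x$. A theory named in the heading of a lemma is one in which the lemma is provable.

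Fix an elementary well-order $\Lambda_0$ whose linearity is provable in $\ea$. As in \cite{BP,FJPPW}, let $\Lambda:=\omega(1+\Lambda_0)$, with $\omega\xi+n$ coded as a pair. Elements of $\Lambda$ are called \emph{letters}. A \emph{system of fundamental sequences} is an elementary function $(\lambda,k)\mapsto\lambda[k]$ for which $\ea$ proves that, for every limit $\lambda$,
\[
\lambda[k]<\lambda[k+1]<\lambda\qquad\text{and}\qquad\forall\beta{<}\lambda\ \exists k\ \ \beta<\lambda[k].
\]
In particular, $\lambda[k]\geq1$ for $k\geq1$. We fix such a system.

A \emph{worm} $\la\alpha_1\ra\ldots\la\alpha_n\ra\top$ is identified with the word $\alpha_1\ldots\alpha_n$, so that $\top$ is the empty word and $111$ has three letters. The set of worms with all letters below $\theta$ is $\W^\theta$, and $\W^\theta_1$ consists of those in which $0$ does not occur. The \emph{head} $h_\alpha(C)$ is the longest prefix of $C$ whose letters are all at least $\alpha$. The step-down function of \cite{FJPPW} can be written as follows, where $\lambda$ is a limit:
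\[
(0C)\st k:=C,\qquad
((\delta+1)C)\st k:=(\delta\,h_{\delta+1}(C))^k\,\delta\,C,\qquad
(\lambda C)\st k:=\lambda[k]\,C.
\]

\begin{definition}
A \emph{position} is a pair $(A,k)$ of a worm and a \emph{time} $k\geq1$. The \emph{battle} from $(A,k)$ is the sequence of positions obtained by iterating $(B,t)\mapsto(B\st t,t+1)$. It \emph{ends} if it reaches $\top$, and $H_A(k)$ is then the time at which it does so. We write $H_A\tot$ if $H_A(k)$ is defined for all $k\geq1$. The principle $\ewd^\theta$ states that $H_A(1)$ is defined for every $A\in\W^\theta$.
\end{definition}

The battle from $(0^{k-1}A,1)$ reaches $(A,k)$. Hence $\ewd^\theta$ is equivalent in $\ea$ to $\forall A{\in}\W^\theta\,H_A\tot$.

We now recall the arithmetical reading of worms from \cite{BP}. Add a truth predicate ${\sf T}_\xi$ for each $\xi\in\Lambda_0$, and let $U$ be $\ea$ together with the uniform Tarski biconditionals for these predicates. The class $\Pi_{\omega(1+\xi)+n}$ consists of the $\Pi_{n+1}$ formulas in the predicates ${\sf T}_\zeta$ with $\zeta\leq\xi$. The sentence $\la\alpha\ra\varphi$ is the finite axiomatization over $U$ of uniform $\Pi_{1+\alpha}$-reflection for $U+\varphi$. We put
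\[
\R_\theta:=U+\la\theta\ra\top .
\]
Note that $\one\varphi$ is the arithmetical $\Pi_2$ sentence $\ocon(U+\varphi)$, which says that all $\Pi_2$ theorems of $U+\varphi$ are true. Thus $\ocon(\R_\theta)$ is $\one\la\theta\ra\top$, and $\one\varphi$ implies $\one(\varphi\wedge\tau)$ for any true $\Sigma_2$ sentence $\tau$. The theory $U$ is provably conservative over $\ea$, and $\ea$ proves that $\one\top$ is equivalent to $\ea^+$ (see \cite{Bek05,FJPPW}).

Between modal formulas, $\vdash$ denotes derivability in the reflection calculus, the strictly positive part of $\glp_\Lambda$. Besides the laws of $\wedge$ and $\top$ and the monotonicity of each $\la\alpha\ra$, it has the following axioms, where $\beta<\alpha$:
\[
\la\alpha\ra\la\alpha\ra\varphi\vdash\la\alpha\ra\varphi,\qquad
\la\alpha\ra\varphi\vdash\la\beta\ra\varphi,\qquad
\la\alpha\ra\varphi\wedge\la\beta\ra\psi\vdash\la\alpha\ra(\varphi\wedge\la\beta\ra\psi).
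\]
We use three known results. As in the sources, the worms and parameters in them are variables of the formal theory.

\begin{fact}[Soundness \cite{BP}; see also {\cite[Section 3]{FJPPW}}]\label{f:sound}
Provably in $\ea^+$, if $\varphi,\psi$ are variable-free and $\varphi\vdash\psi$, then $U$ proves $\varphi\to\psi$.
\end{fact}

\begin{fact}[Reduction \cite{BP}; see also {\cite[Section 4.1]{FJPPW}}]\label{f:red}
Provably in $\ea^+$, if the first letter of $A$ is greater than $1$, then every $\Pi_2$ theorem of $U+A$ is a theorem of $U+A\st k$ for some $k\geq1$. In particular, $\forall k{\geq}1\,\one A\st k$ implies $\one A$.
\end{fact}

For $A=(\delta+1)C$, this is the conservativity of $A$ over the formulas $Q_0:=\la\delta\ra C$, $Q_{k+1}:=\la\delta\ra(C\wedge Q_k)$, since $Q_k$ is equivalent to $A\st k$. For $A=\lambda C$, it is the conservativity of $A$ over the worms $\beta C$ with $\beta<\lambda$.

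\begin{fact}[Iteration \cite{Bek05,Bek06}]\label{f:iter}
Let $f_a(x)=y$ be defined by a $\Delta_0$ formula. Provably in $\ea^+$, for every $a$, if $f_a$ is non-decreasing, $f_a(x)\geq2^x$, and the iterate $f_a^{(x)}(x)$ is defined for all $x$, then $\one(\forall x\exists y\,f_a(x)=y)$.
\end{fact}

Recall the reason. Herbrand's theorem turns a proof of a $\Sigma_1$ sentence from the totality of $f_a$ into finitely many closed terms, built from $f_a$ and elementary functions. All their values are bounded by an iterate of $f_a$, and one of them is a witness. The parameter enters only as a numeral.

We also need two modal calculations, which are variants of those in \cite[Section 2]{FJPPW}.

\begin{lemma}[$\ea$]\label{l:modal}
\begin{enumerate}[label=(\roman*)]
\item If $1\leq\delta<\alpha$ and $k\geq0$, then $\alpha C\vdash\one(\delta\,h_{\delta+1}(C))^k\delta C$.
\item Let $Z$ be $\top$ or a worm beginning with $1$. If $\theta\geq2$ and $A\in\W_1^\theta$, then $\theta Z\vdash\one AZ$.
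\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $h:=h_{\delta+1}(C)$ and $E_k:=(\delta h)^k\delta C$. Clearly $\alpha C\vdash E_0$. The worm $E_k$ begins with $\delta$, which is smaller than $\alpha$ and than all letters of $h$. So if $\alpha C\vdash E_k$, then $\alpha C\vdash\la\alpha\ra(h\wedge E_k)\vdash\delta hE_k=E_{k+1}$. Finally $E_{k+1}\vdash\one E_k$, because the letters of $\delta h$ are nonzero.

(ii) We have $\theta Z\vdash Z$. If $\theta Z\vdash E$, where $E$ is $\top$ or begins with a letter below $\theta$, then $\theta Z\vdash\la\theta\ra(Z\wedge E)\vdash\alpha E$ for each $\alpha<\theta$. Apply this to the letters of $1A$ from right to left.

In both cases the derivations are elementary in the data.\qed
\end{proof}

\section{Tame Fundamental Sequences}

When a limit letter is replaced by another limit, the worm does not grow, and the new letter is replaced again at once. What matters is therefore the letter at which this process stops.

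\begin{definition}
Let $\lambda$ be a limit and $k\geq1$. The \emph{chain} of $\lambda$ at $k$ is given by $\lambda_0:=\lambda$ and $\lambda_{i+1}:=\lambda_i[k+i]$, continued as long as $\lambda_i$ is a limit. If the chain is finite, its last term is denoted $\lambda\{k\}$.

Let $\Theta\leq\Lambda$. The system of fundamental sequences is \emph{tame below $\Theta$} if there is an elementary function $m$ such that $\ea$ proves: whenever $\beta<\lambda<\Theta$, $\lambda$ is a limit, $k\geq m(\beta,\lambda)$ and $\lambda\{k\}$ is defined, we have $\beta<\lambda\{k\}$.
\end{definition}

The battle from $(\lambda C,k)$ starts with the positions $(\lambda_iC,k+i)$. If it ends, then $\lambda\{k\}$ is defined and is a successor.

The usual regularity assumption on fundamental sequences is the \emph{Bachmann property} \cite{Sch,BCW,FW}. In its weaker form it says that $\lambda[k]\leq\mu[1]$ for every limit $\mu$ with $\lambda[k]<\mu\leq\lambda[k+1]$.

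\begin{proposition}\label{p:tame}
A system is tame below $\Theta$ if $\ea$ proves either of the following for all limits $\lambda<\Theta$: (a) $\lambda[k]$ is a successor for all $k\geq1$; (b) the Bachmann property.
\end{proposition}
\begin{proof}
The least $n$ with $\beta<\lambda[n]$ is provably total in $\ea$, hence elementary. Put $m(\beta,\lambda):=n+2$ and let $k\geq n+2$. In case (a), $\lambda\{k\}=\lambda[k]>\beta$. In case (b), if $\mu$ is a limit in the interval $(\lambda[k-1],\lambda[k]]$ and $t\geq2$, then $\mu[t]>\mu[1]\geq\lambda[k-1]$. So the terms $\lambda_1,\lambda_2,\ldots$ of the chain all stay in this interval, which lies above $\beta$.\qed
\end{proof}

Thus any system becomes tame if $\lambda[k]$ is replaced by $\lambda[k]+1$. Also, every $\Lambda$ has a tame system, for instance $\lambda[k]:=\max(\{0\}\cup\{\beta<\lambda:\#\beta\leq k\})+k$.

The next three lemmas do not assume tameness. Inductions along a given finite battle are bounded by its code, and so are available in $\ea$.

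\begin{lemma}[$\ea$]\label{l:basic}
\begin{enumerate}[label=(\roman*)]
\item If the battle from $(DC,k)$ ends, then it passes through $C$, and until then every worm has $C$ as a proper suffix.
\item If the battle from $(\alpha C,k)$ ends and $\alpha\geq1$, then it passes through $1C$ before reaching $C$.
\item The battle from $(D0C,k)$ begins with the battle from $(D,k)$, with $0C$ appended to each worm. Hence $H_D\tot$ and $H_C\tot$ imply $H_{D0C}\tot$.
\end{enumerate}
\end{lemma}
\begin{proof}
A step replaces the first letter by a word and leaves the other letters in place, which gives (i). For (ii), consider the last position $(\gamma C,t)$ with $\gamma\geq1$ that occurs before $C$ is reached. If $\gamma$ were a limit, then $\gamma[t]C$ would be a later worm of this form. If $\gamma=\delta+1$ with $\delta\geq1$, then $\delta C$ would be one, by (i). So $\gamma=1$. Item (iii) holds because a head $h_{\delta+1}$ never extends past a $0$.\qed
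\end{proof}

\begin{lemma}[$\ea$]\label{l:growth}
Suppose that the battle from $(\alpha C,k)$ ends and that $\alpha C$ begins with three nonzero letters. Then $C$ is first reached at a time $l\geq\sigma(k)$.
\end{lemma}
\begin{proof}
Let $g_0(k):=2k$, $g_1(k):=2^k$ and $g_2(k):=\sigma(k)$. We show in turn for $n=0,1,2$ that $l\geq g_n(k)$ if $\alpha C$ begins with $n+1$ nonzero letters. By Lemma~\ref{l:basic}(ii) the battle reaches $(1C,t)$ for some $t\geq k$. The next worm is $(0h)^t0C$, where $h:=h_1(C)$ has length at least $n$. A step shortens a worm by at most one letter, so $l\geq2t+2$. This settles $n=0$.

For $n>0$, the battle passes in turn through the $t$ worms $h(0h)^i0C$ with $i<t$. Each of them begins with $n$ nonzero letters. By the previous case, removing its first letter takes the time from $u$ to at least $g_{n-1}(u)$. Therefore $l\geq g_{n-1}^{(t)}(t)\geq g_n(k)$.\qed
\end{proof}

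\begin{lemma}\label{l:size}
For every elementary function $g$ there is a number $k_0$ such that $\ea^+$ proves: if $k\geq\max(k_0,\#A)$ and $w$ codes the battle from $(A,k)$ up to time $l$, then $g(w)\leq\sigma(\sigma(l))$.
\end{lemma}
\begin{proof}
Choose $c$ so that $E(x):=2^x_c$ provably bounds $g$, the step function on positions, pairing, and the codes of sequences of at most $x$ numbers that are at most $x$. By induction, the position at time $t$ has code at most $E^{(t+1)}(t)$. So $g(w)\leq E^{(l+3)}(l)=2^l_{c(l+3)}$. This is at most $\sigma(\sigma(l))$ once $\sigma(l)\geq c(l+3)$.\qed
\end{proof}

We come to the only use of tameness. The modulus $m(\beta,\gamma)$ depends on $\gamma$, and the battle keeps producing new letters $\gamma$ with larger codes. However, a letter arising from a successor step comes in many copies, and the last copy is reached only after the modulus has been exceeded.

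\begin{lemma}[$\ea^+$]\label{l:pass}
Assume tameness below $\Theta$. Let $1\leq\beta\leq\alpha<\Theta$ and let $C$ be a worm. For all sufficiently large $k$, if the battle from $(\alpha C,k)$ ends, then it passes through $\beta C$.
\end{lemma}
\begin{proof}
Take $k_0$ from Lemma~\ref{l:size} for $g(x):=\max\{m(y,z):y,z\leq x\}$. Let $k$ be at least $4$, $k_0$, $\#(\alpha C)$, $\#\beta$ and $m(\beta,\alpha)$. Call a position of the battle \emph{ready} if it has the form $(\gamma C,l)$ with $\beta\leq\gamma\leq\alpha$ and $l\geq m(\beta,\gamma)$. The initial position is ready. Let $(\gamma C,l)$ be the last ready position, and suppose that $\gamma>\beta$.

If $\gamma$ is a limit, then the battle reaches $\gamma\{l\}C$, and $\gamma\{l\}>\beta$ by tameness. So, whether or not $\gamma$ is a limit, there is a position $((\delta+1)C,t)$ with $t\geq l$ and $\beta\leq\delta<\gamma$. At time $t+1$ the worm is $(\delta h)^t\delta C$, where $h:=h_{\delta+1}(C)$. The prefix $(\delta h)^t$ has at least four letters, all nonzero. By Lemma~\ref{l:basic}(i) the battle reaches $\delta C$ at some time $l'$. Applying Lemma~\ref{l:growth} to the removal of each of the first two letters gives $l'\geq\sigma(\sigma(t+1))$.

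Let $w$ code the battle up to time $t+1$. Then $\#\beta,\#\delta\leq w$, so Lemma~\ref{l:size} gives $m(\beta,\delta)\leq g(w)\leq l'$. Hence $(\delta C,l')$ is a later ready position, a contradiction.\qed
\end{proof}

\section{Worm Battles beyond $\aca$}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:main}
Suppose that the fundamental sequences are tame below $\Theta$. Then $\ea$ proves that for all letters $\theta$ with $2\leq\theta\leq\Theta$,
\[
\ewd^\theta\leftrightarrow\ocon(\R_\theta).
\]
\end{theorem}

The bound $\theta\geq2$ is optimal, since $\ewd^1$ is provable in $\ea$. Let $\Inf(A)$ be the $\Pi_2$ formula stating that $H_A(k)$ is defined for arbitrarily large $k$.

\begin{theorem}\label{thm:local}
Suppose that the fundamental sequences are tame below $\Theta$. Then $\ea$ proves that for all $A\in\W_1^\Theta$,
\[
H_{A111}\tot\ \leftrightarrow\ \Inf(A111)\ \leftrightarrow\ \one A .
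\]
\end{theorem}

\subsection{From reflection to the worm principle}

This direction holds for arbitrary fundamental sequences. With a view to Section~\ref{s:arb}, we allow the letters of a worm to be measured by other letters.

\begin{definition}
A \emph{ranking} is a strictly increasing map $\rho\colon X\to\Lambda$, where $X$ is a set of nonzero letters, $1\in X$, $\rho(1)=1$, and $\delta\in X$ whenever $\delta\geq1$ and $\delta+1\in X$. It is \emph{closed} if for every limit $\lambda\in X$ and every $k\geq1$, the chain of $\lambda$ at $k$ has a term $\lambda_i\in X$ with $i>0$. We write $X^*$ for the set of worms with all letters in $X$, and apply $\rho$ to them letter by letter.
\end{definition}

The basic example is the identity on all nonzero letters, which is closed. For Theorems~\ref{thm:main} and~\ref{thm:local} we need only this example, with $\pi$ and $Z$ below equal to $\top$.

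\begin{proposition}\label{p:upper}
Let $\rho_a\colon X_a\to\Lambda$ be an elementary family of maps which are provably rankings in $\ea$. Let $\pi(a)$ be a $\Pi_1$ formula, and let $Z$ be $\top$ or a fixed worm beginning with $1$. Suppose $\ea$ proves that $\rho_a$ is closed whenever $\pi(a)$ and $\one Z$ hold. Then $\ea$ proves the following, for $j=0$ and for $j=3$.
\begin{enumerate}[label=(\roman*)]
\item For all $a$ and $A\in X_a^*$, if $\pi(a)$ and $\one\rho_a(A)Z$ hold, then $H_{A1^j}\tot$.
\item For all $a$, $A$ and $\theta\geq2$, if every nonzero letter $\alpha$ of $A$ lies in $X_a$ and has $\rho_a(\alpha)<\theta$, and if $\pi(a)$ and $\one\la\theta\ra Z$ hold, then $H_A\tot$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $\Phi$ be the statement to be proved. By L\"ob's theorem we may reason in $\ea+\Box\Phi$. Fix $a$ and $A$ satisfying the assumptions, and omit the index $a$. Since $\rho(A)$ has no zeros, $\one Z$ holds. So we have $\ea^+$, and $\rho$ is closed. Moreover, all $\Pi_2$ theorems of
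\[
T:=U+\pi(a)+\rho(A)Z
\]
are true. From $\Box\Phi$ and Fact~\ref{f:sound} we obtain:
\begin{equation}\label{eq:hyp}
\text{if $B\in X^*$ and $\rho(A)Z\vdash\one\rho(B)Z$, then $T$ proves $H_{B1^j}\tot$.}
\end{equation}
Given $k\geq1$, we show that the battle from $(A1^j,k)$ ends.
\begin{enumerate}[label=\arabic*.]
\item ($A=\top$). The case $j=0$ is trivial, so let $j=3$. We have $H_1(t)=2t+2$, and $H_{11}(t)$ results from applying $u\mapsto2u+4$ to $t+1$ exactly $t+1$ times. So $\ea$ proves $H_{11}\tot$. By $k+1$ uses of Lemma~\ref{l:basic}(iii), $T$ proves $H_{(011)^{k+1}}\tot$, which is therefore true. But $(011)^{k+1}=(111)\st k$.
\item ($A=1C$). By \eqref{eq:hyp}, $T$ proves $H_{C1^j}\tot$. As before, it then proves that $H_{(0C1^j)^{k+1}}$ is total, and $(0C1^j)^{k+1}=(A1^j)\st k$.
\item ($A=(\delta+1)C$ with $\delta\geq1$). The next worm is $B1^j$, where $B:=A\st k\in X^*$. Since $\rho$ is strictly increasing and $Z$ is empty or begins with $1\leq\rho(\delta)$, we have
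\[
h_{\rho(\delta)+1}(\rho(C)Z)=\rho(h_{\delta+1}(C)).
\]
So Lemma~\ref{l:modal}(i) gives $\rho(A)Z\vdash\one\rho(B)Z$, and $H_{B1^j}\tot$ is true by \eqref{eq:hyp}.
\item ($A=\lambda C$ with $\lambda$ a limit). As $\rho$ is closed, the battle reaches $B1^j$, where $B=\delta C$ for some $\delta\in X$ below $\lambda$. Lemma~\ref{l:modal}(i) with exponent $0$ gives $\rho(A)Z\vdash\one\rho(B)Z$, and again $H_{B1^j}\tot$ is true.
\end{enumerate}

(ii) Write $A=A_00A_10\ldots0A_n$ with $A_i\in X_a^*$. By Lemma~\ref{l:modal}(ii), $\theta Z\vdash\bigwedge_{i\leq n}\one\rho_a(A_i)Z$. By (i) with $j=0$, the theory $U+\pi(a)+\theta Z$ proves $\bigwedge_{i\leq n}H_{A_i}\tot$, and hence proves $H_A\tot$ by Lemma~\ref{l:basic}(iii). All $\Pi_2$ theorems of this theory are true.\qed
\end{proof}

\begin{corollary}\label{c:upper}
For any system of fundamental sequences, $\ea$ proves that $\one A\to H_{A111}\tot$ for all $A\in\W_1^\Lambda$, and that $\ocon(\R_\theta)\to\ewd^\theta$ for all $\theta\geq2$.
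\end{corollary}

\subsection{From the worm principle to reflection}

Assume now that the fundamental sequences are tame below $\Theta$. We work with $\Inf(A)$ in place of $H_A\tot$, because it passes from a worm to the worms met in its battles without any appeal to monotonicity.

\begin{lemma}[$\ea$]\label{l:steps}
Let $A\in\W_1^\Theta$.
\begin{enumerate}[label=(\roman*)]
\item $\Inf(A111)$ implies $\ea^+$.
\item $\Inf(1A111)$ implies $\one\Inf(A111)$.
\item If the first letter of $A$ is greater than $1$, then $\Inf(A111)$ implies $\Inf(1\,A\st j\,111)$ for all $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) is immediate from Lemma~\ref{l:growth}. It allows us to use $\ea^+$ in the other two items.

(ii) Put $B:=A111$. Let $f(x)$ be the least $z\geq2^x$ such that some $w\leq z$ codes a complete battle from a position $(B,t)$ with $t\geq x$. This function is non-decreasing, its graph is $\Delta_0$ in the parameter $B$, and its totality is provably equivalent to $\Inf(B)$. By Fact~\ref{f:iter} it suffices to show that $f^{(x)}(x)$ is defined for every $x$.

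Take $k_0$ from Lemma~\ref{l:size} for the identity function, and choose $k\geq\max(3x,k_0,\#B)$ such that the battle from $(1B,k)$ ends. Its second worm is $(0B)^{k+1}$. For $i\leq k$, let $t_i$ be the time at which the worm is $B(0B)^{k-i}$. Lemma~\ref{l:growth} gives $t_{i+1}\geq\sigma(t_i)$. By Lemma~\ref{l:basic}(iii), the battle from $(B,t_i)$ ends at time $t_{i+1}-1$. So for $i+3\leq k$, Lemma~\ref{l:size} bounds its code by $\sigma(\sigma(t_{i+1}))\leq t_{i+3}$. Thus $f(t_i)\leq t_{i+3}$. Since $x\leq t_0$, it follows by $\Delta_0$-induction that $f^{(x)}(x)$ is defined and at most $t_{3x}$.

(iii) Let $A=\alpha C$ and $B:=A\st j\,111$. Take a large $k$ such that the battle from $(A111,k)$ ends. We claim that it passes through a worm $DB$, where $D$ is nonempty and has no zeros. If $\alpha=\delta+1$ and $k>j$, then the second worm is $(\delta\,h_{\delta+1}(C))^{k-j}B$, as required. If $\alpha$ is a limit, put $\delta:=\alpha[j]\geq1$, so that $B=\delta C111$. By Lemma~\ref{l:pass} the battle reaches $(\delta+1)C111$ at some time $t$, and the next worm is $(\delta\,h_{\delta+1}(C))^tB$.

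By Lemma~\ref{l:basic}(i) and (ii), the battle goes on to pass through $1B$. This happens after time $k$, and $k$ was arbitrarily large.\qed
\end{proof}

\begin{proposition}\label{p:lower}
$\ea\vdash\forall A{\in}\W_1^\Theta\,\big(\Inf(A111)\to\one A\big)$.
\end{proposition}
\begin{proof}
Call this statement $\Psi$. By L\"ob's theorem we may reason in $\ea+\Box\Psi$. If $C\in\W_1^\Theta$, then $U+\Inf(C111)$ proves $\one C$. So Lemma~\ref{l:steps}(ii) yields
\begin{equation}\label{eq:one}
\forall C{\in}\W_1^\Theta\,\big(\Inf(1C111)\to\one\one C\big).
\end{equation}
Now assume $\Inf(A111)$. By Lemma~\ref{l:steps}(i) we have $\ea^+$, hence $\one\top$. This settles the case $A=\top$, and \eqref{eq:one} settles the case $A=1C$. In the remaining case, let $j\geq1$. Then $A\st j\in\W_1^\Theta$, and Lemma~\ref{l:steps}(iii) and \eqref{eq:one} give $\one\one A\st j$, hence $\one A\st j$. By Fact~\ref{f:red} we conclude $\one A$.\qed
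\end{proof}

Theorem~\ref{thm:local} follows from Corollary~\ref{c:upper} and Proposition~\ref{p:lower}, since $H_B\tot$ implies $\Inf(B)$.

\begin{proof}[of Theorem~\ref{thm:main}]
One direction is in Corollary~\ref{c:upper}. For the other, reason in $\ea$ and assume $\ewd^\theta$, where $2\leq\theta\leq\Theta$. For $A\in\W_1^\theta$ we have $A111\in\W^\theta$, so $\one A$ holds by Proposition~\ref{p:lower}. Taking $A=\top$ gives $\ea^+$. Taking $A=(\la\theta\ra\top)\st k$ for all $k\geq1$ and applying Fact~\ref{f:red} gives $\one\la\theta\ra\top$.\qed
\end{proof}

\subsection{Second order arithmetic}

\begin{corollary}\label{c:theories}
Let $\theta\geq2$, and let the fundamental sequences be tame below $\theta$.
\begin{enumerate}[label=(\roman*)]
\item $\R_\theta$ has the same $\Pi_2$ theorems as $\ea+\{H_A\tot:A\in\W^\theta\}$, and does not prove $\ewd^\theta$.
\item If $T$ is a c.e.\ theory and $\R_\theta$ proves that $T$ and $\R_\theta$ have the same $\Pi_2$ theorems, then $\ea\vdash\ewd^\theta\leftrightarrow\ocon(T)$.
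\end{enumerate}
\end{corollary}
\begin{proof}
(i) The proof of Proposition~\ref{p:upper}(ii) shows that $\R_\theta$ proves each $H_A\tot$. Conversely, by Fact~\ref{f:red} a $\Pi_2$ theorem of $\R_\theta$ is provable in $U+A$ for some $A\in\W_1^\theta$. It is then provable in $\ea+\one A$, and Theorem~\ref{thm:local} applies. Since $\R_\theta$ is sound, the last claim follows from Theorem~\ref{thm:main} and G\"odel's theorem.

(ii) The assertion that the two theories have the same $\Pi_2$ theorems is itself $\Pi_2$. It is provable in $\R_\theta$, hence true, hence provable in $T$. So it follows in $\ea$ from either $1$-consistency statement, and this makes the two statements equivalent.\qed
\end{proof}

For the standard ordinal notations, known conservation theorems supply the following instances of (ii).
\[
\begin{array}{c|c|c|c|c|c|c|c}
\theta&\ n+1\ (n\geq1)\ &\ \omega\ &\ \omega\cdot2\ &\ \omega^2\ &\ \omega^2+\omega\ &\ \varepsilon_0\ &\ \Gamma_0\ \\ \hline
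T\ &\is_n&\ \pa\ &\ \aca\ &\ \aca_0^+\ &\aca^+&\ \Sigma^1_1\textrm{-}\mathrm{AC}\ &\ \atr_0
\end{array}
\]
The first three columns recover the results of \cite{Bek06,FJPPW}. For the others, recall from \cite{BP} that for $\alpha\geq1$ the theory of $\omega^\alpha$-times iterated arithmetical comprehension has the same arithmetical theorems as reflection below $\omega^{\alpha+1}$, or below $\omega^{\alpha+1}+\omega$ if full induction is added. At a limit $\theta$, reflection below $\theta$ is $\Pi_2$-equivalent to $\R_\theta$ by Fact~\ref{f:red}. The case $\alpha=1$ gives $\aca_0^+$ and $\aca^+$. The theories $\Sigma^1_1$-$\mathrm{AC}$ and $\atr_0$ have the same arithmetical theorems as comprehension iterated below $\varepsilon_0$ \cite{Fri} and below $\Gamma_0$ \cite{FMS}, respectively. We quote these reductions together with their routine formalizability in $\pa$. They are used only for this table.

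\section{Worm Battles with Arbitrary Fundamental Sequences}\label{s:arb}

We now drop tameness. So that we can divide by $\omega^2$, we assume in this section that $\Lambda=\omega^2(2+\Xi)$ for an elementary well-order $\Xi$, with $\omega^2\xi+\omega i+n$ coded as a triple.

\subsection{The threshold $\omega^2$}

\begin{theorem}\label{thm:collapse}
\begin{enumerate}[label=(\roman*)]
\item For every system of fundamental sequences, $\ea$ proves that for all $\eta\geq2$,
\[
\ocon(\R_\eta)\to\ewd^\eta\qquad\text{and}\qquad\ewd^\eta\to\ocon(\R_{\min(\eta,\omega^2)}).
\]
\item For every nonzero multiple $\theta\in\Lambda$ of $\omega^2$, there is a system of fundamental sequences for which $\ea$ proves that for all $\eta\geq\theta$,
\[
\ewd^\eta\leftrightarrow\ocon(\R_\theta).
\]
\item For a letter $\eta\geq2$, the equivalence $\ewd^\eta\leftrightarrow\ocon(\R_\eta)$ is provable in $\ea$ for every system of fundamental sequences if and only if $\eta\leq\omega^2$.
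\end{enumerate}
\end{theorem}
\begin{proof}
(i) The first implication is in Corollary~\ref{c:upper}. For the second, by Theorem~\ref{thm:main} it suffices to see that every system is tame below $\omega^2$. Let $\beta<\lambda=\omega(i+1)$. The least $k\geq1$ with $\lambda[k]>\max(\beta,\omega i)$ is provably total in $\ea$, hence elementary. From this $k$ on, $\lambda[k]$ is a successor, so $\lambda\{k\}=\lambda[k]>\beta$.

(ii) Starting from any system, define a new one as follows. If $\lambda=\omega^2\xi+\omega i$ with $i\geq1$, put
\[
\lambda[k]':=\begin{cases}k&\text{if }k\leq i,\\ \omega^2\xi+\omega(i-1)+k&\text{if }k>i.\end{cases}
\]
If $\lambda$ is a nonzero multiple of $\omega^2$, put
\[
\lambda[k]':=\begin{cases}\lambda[k]+1&\text{if }\lambda<\theta,\\ \lambda[k]+\omega(k+1)&\text{if }\lambda\geq\theta.\end{cases}
\]
These sequences are elementary, and provably in $\ea$ they are strictly increasing and converge to $\lambda$. From now on we use the new system. It is tame below $\theta$ by Proposition~\ref{p:tame}(a), so $\ewd^\eta$ implies $\ocon(\R_\theta)$ for $\eta\geq\theta$.

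For the converse, observe that if $\lambda\geq\theta$ is a multiple of $\omega^2$, then $\lambda[k]'$ has the form $\omega^2\zeta+\omega i$ with $i\geq k+1$. Hence
\begin{equation}\label{eq:drop}
\lambda\{k\}=(\lambda[k]')[k+1]'=k+1 .
\end{equation}
Given a worm $A$, choose a limit $\gamma<\theta$ above all those letters of $A$ that are below $\theta$. Write the other letters of $A$ as $\omega^2\xi+\omega i+n$. Let $\xi_0<\dots<\xi_{p-1}$ be the values of $\xi$ that occur, and let $N$ exceed all the values of $i$. Put
\[
X_A:=\{\alpha:1\leq\alpha<\gamma\}\cup\{\omega^2\xi_q+\omega i+n:q<p,\ i<N,\ n<\omega\}.
\]
Let $\rho_A$ be the identity below $\gamma$, and let
\[
\rho_A(\omega^2\xi_q+\omega i+n):=\gamma+\omega(qN+i)+n .
\]
This is an elementary family of rankings, and the values of $\rho_A$ are below $\gamma+\omega^2\leq\theta$. Each $\rho_A$ is closed. Indeed, for $k\geq1$, a limit below $\gamma$ and a limit $\omega^2\xi_q+\omega i$ with $1\leq i<N$ are both sent into $X_A$ in one step. The limit $\omega^2\xi_q$ is sent into $X_A$ in two steps, by \eqref{eq:drop}. So Proposition~\ref{p:upper}(ii), with $\pi$ and $Z$ equal to $\top$, shows in $\ea$ that $\ocon(\R_\theta)$ implies $H_A\tot$ for every worm $A$.

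(iii) For $\eta\leq\omega^2$ use (i). For $\eta>\omega^2$, take the system given by (ii) for $\theta=\omega^2$. Since $\R_\eta$ proves $\one\la\omega^2\ra\top$, it proves $\ewd^\eta$. Being sound, it does not prove $\ocon(\R_\eta)$.\qed
\end{proof}

For example, $\ewd^{\Gamma_0}$ is equivalent to $\ocon(\atr_0)$ for tame sequences. For the sequences constructed above with $\theta=\omega^2$, it is equivalent to $\ocon(\aca_0^+)$, and no choice of sequences makes it weaker than that.

\subsection{A necessary condition}

Tameness asks that $\lambda\{k\}$ converge to $\lambda$ at an elementary rate. The next theorem shows that the equivalence at $\lambda+1$ forces $\lambda\{k\}$ to be provably unbounded in $\lambda$.

\begin{theorem}\label{thm:necessary}
Let $\lambda$ be a limit, and suppose that $\ea\vdash\ewd^{\lambda+1}\to\ocon(\R_{\lambda+1})$. Then
\[
\ea+\one\la\lambda\ra\one\la\lambda\ra\top\ \vdash\ \forall\beta{<}\lambda\ \exists k\ \ \beta<\lambda\{k\}.
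\]
In particular, this sentence is true and provable in $\R_{\lambda+1}$.
\end{theorem}
\begin{proof}
For $2\leq\gamma<\lambda$, let $X_\gamma:=\{\alpha:1\leq\alpha<\gamma\}\cup\{\lambda\}$. Let $\rho_\gamma$ be the identity below $\gamma$, with $\rho_\gamma(\lambda):=\gamma$. Let $\pi(\gamma)$ be the $\Pi_1$ formula saying that $\lambda\{k\}<\gamma$ whenever $\lambda\{k\}$ is defined. Put $Z:=\one\la\lambda\ra\top$ and $V:=\one\la\lambda\ra Z$.

In $\ea$, the sentence $\one Z$ implies $Z$, and hence $\ewd^\lambda$ by Corollary~\ref{c:upper}. Then the battle from $(\la\lambda[k]\ra\top,k+1)$ ends for each $k\geq1$, so $\lambda\{k\}$ is defined. Thus $\pi(\gamma)$ and $\one Z$ imply that $\rho_\gamma$ is closed.

Let $\tau$ be the $\Sigma_2$ sentence saying that $\pi(\gamma)$ holds for some $\gamma$ with $2\leq\gamma<\lambda$. Reason in $\ea+V+\tau$. Given $A\in\W^{\lambda+1}$, we can increase $\gamma$ so that it exceeds all letters of $A$ other than $\lambda$. Proposition~\ref{p:upper}(ii) with $\theta=\lambda$ then gives $H_A\tot$. So $\ewd^{\lambda+1}$ holds, and by hypothesis so does $\one\la\lambda+1\ra\top$. By Lemma~\ref{l:modal}(ii) we have $\la\lambda+1\ra\top\vdash V$. Hence $\one V$ holds, and so does $\one(V\wedge\tau)$.

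We have shown that $\ea+V+\tau$ proves its own consistency. By G\"odel's theorem it is inconsistent, so $\ea+V\vdash\neg\tau$. This is the required conclusion, and $\R_{\lambda+1}$ proves $V$.\qed
\end{proof}

It follows that the rate of convergence cannot simply be left out of the definition of tameness. The example below is modelled on slow consistency \cite{FRW}.

\begin{corollary}
There are fundamental sequences such that $\lambda\{k\}$ converges to $\lambda$ for every limit $\lambda\leq\omega^2$, but $\ewd^{\omega^2+1}$ does not imply $\ocon(\R_{\omega^2+1})$ over $\ea$.
\end{corollary}
\begin{proof}
Write $\ocon(\R_{\omega^2+1})$ as $\forall x\exists y\,\varphi(x,y)$ with $\varphi\in\Delta_0$. Let $s(k)$ be the largest $z\leq k$ such that $\forall x{<}z\,\exists y{\leq}k\,\varphi(x,y)$. Then $s$ is elementary, provably non-decreasing, and unbounded, but $\R_{\omega^2+1}$ does not prove that it is unbounded. Put $\omega^2[k]:=\omega(k+1)$, and for $i\geq1$ put
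\[
(\omega i)[k]:=\begin{cases}\omega\cdot\min(s(k),i-1)+k&\text{if }k\leq i,\\ \omega(i-1)+k&\text{if }k>i.\end{cases}
\]
Then $(\omega i)\{k\}=(\omega i)[k]$ and $\omega^2\{k\}=\omega\cdot\min(s(k+1),k)+k+1$, so all these sequences converge. But if $\R_{\omega^2+1}$ proved that $\omega^2\{k\}$ is unbounded in $\omega^2$, it would prove that $s$ is unbounded. Now apply Theorem~\ref{thm:necessary}.\qed
\end{proof}

\section{Concluding remarks}

For tame fundamental sequences, the worm principle at any level $\theta\geq2$ is equivalent over $\ea$ to the $1$-consistency of reflection at that level. For arbitrary sequences the same holds up to $\omega^2$ and no further. Nothing in the proof of Theorem~\ref{thm:main} restricts $\theta$ to predicative ordinals. By Corollary~\ref{c:theories}, a worm principle for a further theory requires only a verified $\Pi_2$-conservation theorem between that theory and some $\R_\theta$.

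We have not found a condition on a given system of fundamental sequences that is both necessary and sufficient for \eqref{eq:main} to hold at all levels. Theorems~\ref{thm:main} and~\ref{thm:necessary} place such a condition between the convergence of $\lambda\{k\}$ at an elementary rate and its provable unboundedness. Locating it exactly would give a phase transition for the worm principle in terms of the fundamental sequences alone.

\end{document}
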